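# Stable Chaotic Chimera States in Star Connected Identical Chua's Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper proves that a star network of $N$ identical Chua's circuits with the ordinary three-segment diode has stable chaotic chimera states. Diffusive, conjugate and mean-field coupling are covered. The end nodes may be divided into any two groups of at least two nodes each. For an open set of parameters and of initial states, the first group synchronizes exponentially and every solution is chaotic. For almost every such initial state, no two nodes of the second group synchronize. With mean-field coupling, one circuit and one coupling strength serve for arbitrarily large $N$.

**Index Terms**—*Chua's circuit; coupling; synchronization; chimera state; Lorenz attractor*

## I. Introduction

Coupled oscillators tend to adopt a common rhythm, and Chua's circuit is a standard laboratory model of this effect. Strong coupling synchronizes arrays of these circuits, and explicit sufficient conditions are known [1], [2]. At weaker coupling, identical oscillators may split into a synchronized group and a desynchronized group. Such a pattern is called a chimera state [3], [4].

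Chimera states of Rössler and Lorenz oscillators in star networks were reported in [5]. Muni, Padhee and Pati [6] simulated stars of Chua's circuits with three couplings. They saw indications of chimera states and left their stability open. Later numerical studies treat ring-star networks of Chua's circuits [7] and wheel networks [8]. Simulation cannot settle stability, since chimera states of finite networks can be long transients [9]. Rigorous results are available for phase oscillators [10], [11] and for two linked stars with Kuramoto–Sakaguchi coupling [12]. We know of no earlier proof of a stable chimera state in a network of Chua's circuits.

This paper gives such a proof for the three networks of [6]. The hub and the coherent nodes lock on a large oscillation. This oscillation drives the other nodes at twice their natural frequency, so that they graze a corner of the diode characteristic. Each of them then follows a Lorenz attractor, and a volume estimate shows that they do so out of step.

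Several ideas come from earlier work. The Lorenz attractor of the Shimizu–Morioka system is supplied by the computer-assisted theorem of Capiński, Turaev and Zgliczyński [13]. Rescaling to that system follows [14], [15], and the persistence of such attractors under periodic forcing is studied in [16]. The $3/2$ power at grazing is familiar from [17]. Bounding volume by topological pressure follows [18]–[20].

Section II describes the circuit and Section III the network. Section IV states and proves the result, and Section V concludes.

## II. System Modeling and Dynamics of Chua's Circuit

The dimensionless circuit has state $X=(x,y,z)$ and equations

$$\dot x=\alpha(y-x-f(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y. \tag{1}$$

Here $f(x)=bx+(a-b)\operatorname{sat}x$ and $\operatorname{sat}x=\frac12(|x+1|-|x-1|)$. This is the function $f_1$ of [6] with its breakpoint scaled to 1. Put $\operatorname{dz}x=x-\operatorname{sat}x$, $\mathbf e=(1,0,0)^T$, $\Omega^2=\beta-\alpha$ and

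$$M(c)=\begin{pmatrix}-c&\alpha&0\\1&-1&1\\0&-\beta&0\end{pmatrix}.$$

The characteristic polynomial of $M(c)$ is $s^3+(1+c)s^2+(\Omega^2+c)s+c\beta$.

Throughout, $\alpha$ is large and $\beta/\alpha$ is near $4/3$. Let $c_H$ be the larger root of $c^2-(\alpha-1)c+\Omega^2=0$. Then $\alpha-c_H=1+\Omega^2/c_H$ is positive and bounded. The eigenvalues of $M(c_H)$ are $-(1+c_H)$ and $\pm i\omega$, where $\omega^2=\Omega^2+c_H$.

Let $v_s$ be a real eigenvector, and let $v$ be the eigenvector for $i\omega$ with first component 1. Write $\mathbf e=\operatorname{Re}(Rv)+R_sv_s$. The second component $\zeta_0$ of $v$ and the coefficient $R$ are

$$\zeta_0=\frac{c_H+i\omega}{\alpha},\qquad R=\frac{\alpha-c_H+i\omega}{i\omega(1+c_H+i\omega)}. \tag{2}$$

Thus $\zeta_0\to1$ and $\arg R\to0$ as $\alpha\to\infty$.

All systems below are continuous and piecewise linear. Suppose that whenever a solution meets a corner $x=\pm1$, either $\dot x\ne0$, or $\dot x=0$ and $\ddot x\neq0$. We call such a solution *regular*. Its corner times are isolated. At a tangency, $\ddot x$ equals $\alpha\dot y$ plus the derivative of the input, so regularity survives perturbations that are small in the input and its time derivative. By dominated convergence in the variational equation, solution maps near regular solutions are $C^1$, and their derivatives depend continuously on parameters and inputs.

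## III. Star Network Topology and Coupling

Node 1 is the hub and nodes $2,\dots,N$ are the end nodes. Let $k$ be the coupling strength and $\kappa=k/2$. In each coupling of [6], the term $\kappa d_j(u_j-x_j)$ is added to $\dot x_j$. End nodes have $d_j=1$, and $d=d_1$ is called the hub weight. Angle brackets denote the average over the end nodes.

### A. Diffusive Coupling

Here $u_1=\langle x\rangle$, $u_j=x_1$ for $j\ge2$, and $d=N-1$. Put $\zeta=1$.

### B. Conjugate Coupling

Here $u_1=\langle y\rangle$, $u_j=y_1$ for $j\ge2$, and $d=N-1$. Put $\zeta=\zeta_0$.

### C. Mean-Field Coupling

Here $u_1=\langle x\rangle$, $u_j=x_1$ for $j\ge2$, and $d=1$. Put $\zeta=1$.

## IV. Analytical Results

### A. Main Theorem

Divide the end nodes into a set $\mathcal C$ of $m\ge2$ nodes and a set $\mathcal I$ of $n\ge2$ nodes. Put $\phi=m/(N-1)$.

**Theorem 1.** *Fix a coupling, a hub weight $d$, and numbers $\phi_0,\theta\in(0,1)$. There are $\varepsilon>0$, a neighborhood of $\phi_0$, and a nonempty open set of parameters $(\alpha,\beta,a,b,k)$ with*

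$$\alpha,\beta,k>0,\qquad a<-1<b<0,$$

*for which the following holds. For every star with hub weight $d$ and every division with $\phi$ in that neighborhood, the network has an asymptotically stable compact invariant set. This set has a bounded, open, forward invariant neighborhood $W$ with three properties.*

1. *Coherence. For every solution in $W$ and all $i,j\in\mathcal C$, $X_i-X_j\to0$ exponentially. The nodes of $\mathcal C$ stay at a positive distance from those of $\mathcal I$.*

2. *Chaos. Along every solution in $W$, the linearized flow expands some volume element at an exponential rate of at least $hn$, where $h>0$ is an absolute constant. In particular, the largest Lyapunov exponent is positive.*

3. *Incoherence. For Lebesgue almost every initial state in $W$ and every family $\mathcal M$ of disjoint pairs in $\mathcal I$,*

$$\limsup_{t\to\infty}\frac1t\int_0^t\#\{\{i,j\}\in\mathcal M:\ |X_i-X_j|<\varepsilon\}\,dt'\le\theta n. \tag{3}$$

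Subsections B–F contain the proof. Subsections G and H give the consequences for each coupling.

### B. The Shimizu–Morioka Attractor

Let $S^t$ be the flow of

$$\dot\xi_1=\xi_2,\qquad \dot\xi_2=\xi_1-\lambda\xi_2-\xi_1\xi_3,\qquad \dot\xi_3=-\mu\xi_3+\xi_1^2. \tag{4}$$

By [13], this system has a pseudohyperbolic Lorenz attractor for an open set of positive $(\lambda,\mu)$; see [15, Sec. 2] for the definition. We fix one such pair and use only the following consequence.

*There is a compact, asymptotically stable invariant set $\Lambda$ with a continuous invariant splitting $E^s\oplus E^c$ into a line and a plane. The flow contracts $E^s$ and expands area in $E^c$, both at uniform exponential rates.*

Fix a compact neighborhood $V$ of $\Lambda$ inside its basin.

**Lemma 1.** *There are an integer $\tau\ge1$ and $\Gamma\in(0,1]$ such that $T=S^\tau$ and $J=|\det(DT|_{E^c})|$ satisfy, on $\Lambda$,*

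$$\|(DT|_{E^c})^{-1}\|\le1/\Gamma,\qquad \|DT|_{E^s}\|\le\Gamma/4,\qquad \log J\ge1.$$

*The topological pressure of $-\log J$ for $T|_\Lambda$ is at most zero.*

*Proof.* The divergence of (4) is $-(\lambda+\mu)$. Area expansion therefore gives $\|DS^t|_{E^s}\|\le Ce^{-(\lambda+\mu)t}$.

Consider an ergodic measure of $S^1$ on $\Lambda$. There are three cases.

- If it is not carried by an equilibrium, the flow direction has exponent zero by recurrence. The exponents on $E^c$ are then zero and a positive number.
- At the origin, the eigenvalues are $-\mu$ and the roots of $s^2+\lambda s-1$. The negative root must belong to $E^s$, so the exponents on $E^c$ are $-\mu$ and a positive number.
- At either other equilibrium, the product of the eigenvalues is $-2\mu$. The two on $E^c$ have positive sum and product, hence positive real parts.

All exponents on $E^c$ are thus at least $-\mu$. By the semi-uniform subadditive ergodic theorem [21], $\|(DS^t|_{E^c})^{-1}\|\le Ce^{(\mu+\lambda/2)t}$. The three inequalities follow for large $\tau$.

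The same cases apply to ergodic measures of $T$. Their entropy is at most $\int\log J$, by Ruelle's inequality [22] in the first case and trivially in the others. The variational principle [23] gives the pressure bound. ∎

### C. Dynamics of a Driven Chua's Circuit

For $c<0$ put $\Delta=c_H-c$, and consider

$$\dot X=M(c)X+\Delta\,[\operatorname{Re}(Ae^{i\omega t})-\operatorname{dz}x]\,\mathbf e,\qquad |A|=P. \tag{5}$$

Set $\rho=(\lambda+3\mu/4)^{-1}$.

**Lemma 2.** *Given $\eta>0$, there is $c<0$ with the following property. For every large $\alpha$ one can choose $\beta$, $P$ and an integer $Q$ such that*

$$\beta/\alpha\to4/3,\qquad P\to1,\qquad 2\pi Q/\omega\to\tau/\rho\qquad(\alpha\to\infty).$$

*For any value of $\arg A$, in suitable affine coordinates $\xi$, the map of (5) over $Q$ periods is $\eta$-close to $T$ in $C^1(V)$. The solutions starting in $V$ are regular during this time.*

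*Proof.* **Parameters.** Let $G$ be a large constant, and put

$$\gamma=\frac{\lambda\rho}2,\quad c=\frac{\mu\rho}4-\frac{2G}3,\quad \nu=\sqrt{G^2-\gamma^2-\rho^2},\quad w_*=-\frac{4G}{9c},\quad p=1-w_*.$$

Then $(3c-1)/2=-G-\gamma$. Also $w_*\to2/3$ and $p\to1/3$ as $G\to\infty$.

For fixed $\beta/\alpha$, the quantity $(\Omega-\omega/2)/\sqrt\alpha$ tends to $\sqrt{\beta/\alpha-1}-\frac12\sqrt{\beta/\alpha}$, which changes sign at $4/3$. For large $\alpha$ we can therefore choose $\beta$ with

$$\Omega-\omega/2=\nu,\qquad \beta/\alpha\to4/3.$$

Then $r=\alpha/\Omega^2\to3$. Finally, put $s=2\pi^2G^2/(9\Delta^2)$ and $P=1+sp$.

**Exact equations.** Since $(i\omega-M(c))v=-\Delta\mathbf e$, the linear part of (5) has the solution $-\operatorname{Re}(Ae^{i\omega t}v)$. Its first component is $P\cos2\psi$, where $2\psi=\omega t+\arg A+\pi$. Let $(\tilde x,\tilde y,\tilde z)$ be the deviation of $X$ from this solution. Define $w\in\mathbb R$ and $Z=Z_1+iZ_2$ by

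$$sw=\frac{\beta\tilde x+\alpha\tilde z}{\Omega^2},\qquad sZe^{i\psi}=-\frac{\alpha(\tilde x+\tilde z)}{\Omega^2}-\frac{i\alpha\tilde y}{\Omega}.$$

Substitution gives $x=P\cos2\psi+s(w+\operatorname{Re}(Ze^{i\psi}))$ and

$$\begin{aligned}\dot w&=-(1+r)H,\\ \dot Z&=(i\nu-\tfrac12)Z+\tfrac12\bar Ze^{-2i\psi}+re^{-i\psi}H,\\ H&=c\,(w+\operatorname{Re}(Ze^{i\psi}))+(\Delta/s)\operatorname{dz}x.\end{aligned} \tag{6}$$

**Averaging.** Keep $G$ fixed and let $\alpha\to\infty$. Work in a compact set on which $w-p>|Z|$ and $p+w>|Z_1|$. The first inequality gives $x>-1$.

The inequality $x>1$ can hold only in windows of width $O(\sqrt s)$ around $\psi=0$ and $\psi=\pi$. At distance $\sqrt s\,\upsilon$ from these two points,

$$(x-1)/s=p+w\pm Z_1-2\upsilon^2+o(1).$$

For $t>0$ we have $\int(t-2\upsilon^2)_+d\upsilon=\frac{2\sqrt2}3t^{3/2}$, and $\Delta\sqrt s=\sqrt2\pi G/3$. The two windows therefore contribute $\frac{2G}9Y_\pm+o(1)$ to the mean of $H$ over $\psi\in[0,2\pi]$, where

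$$Y_\pm=(p+w\pm Z_1)^{3/2}.$$

The derivatives of these means converge as well, because the set $\{2\upsilon^2<t\}$ has length $\sqrt{2t}$, which is the derivative of the integral above. The limiting averaged system is

$$\begin{aligned}\dot w&=-4cw-\tfrac{8G}9(Y_++Y_-),\\ \dot Z_1&=-(G+\gamma)Z_1-\nu Z_2+\tfrac{2G}3(Y_+-Y_-),\\ \dot Z_2&=\nu Z_1-(G+\gamma)Z_2.\end{aligned} \tag{7}$$

The right side of (6) and its derivative in $(w,Z)$ are bounded by a function of $\psi$ with bounded mean. Indeed, they are $O(\Delta)$ on windows of width $O(1/\Delta)$, and $O(1)$ elsewhere. During one $\psi$-period, of duration $t_0=4\pi/\omega$, the state thus moves by $O(t_0)$ and the fundamental matrix is $I+O(t_0)$. This motion changes the expression for $(x-1)/s$ only by $o(1)$.

Consequently the one-period map equals $\mathrm{id}+t_0(\bar F+o(1))$ in $C^1$, where $\bar F$ is the field (7). Take an even $Q$ with $2\pi Q/\omega=\tau/\rho+O(t_0)$. By the discrete Gronwall inequality, $Q/2$ iterates converge in $C^1$ to the time-$\tau/\rho$ map of (7).

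At an instant with $x=1$ and $\dot x=0$, we have $\cos2\psi=1+o(1)$ and $\ddot x=-P\omega^2\cos2\psi+O(s\alpha)<0$. This proves regularity.

**Rescaling.** Put $u=w-w_*$. Taylor expansion of (7) gives

$$\begin{aligned}\dot u&=-\mu\rho u-\tfrac{2G}3Z_1^2+G\,O(u^2+|u|Z_1^2+Z_1^4),\\ \dot Z_1&=(G-\gamma)Z_1-\nu Z_2+\mathcal N,\\ \mathcal N&=GuZ_1+G\,O(|Z_1|^3+u^2|Z_1|).\end{aligned}$$

With $\chi^2=3\rho^3/(2G^3)$, define $\xi$ by

$$Z_1=\chi\xi_1,\qquad (G-\gamma)Z_1-\nu Z_2=\chi\rho\xi_2,\qquad u=-\rho^2\xi_3/G^2.$$

Since $G^2-\gamma^2-\nu^2=\rho^2$, we obtain

$$\begin{aligned}\dot\xi_1&=\rho\xi_2+\mathcal N/\chi,\\ \dot\xi_2&=\rho\xi_1-\lambda\rho\xi_2+(G-\gamma)\mathcal N/(\chi\rho),\\ \dot\xi_3&=-\mu\rho\xi_3+\rho\xi_1^2+O(1/G).\end{aligned}$$

Here $\mathcal N/\chi=-\rho^2\xi_1\xi_3/G+O(G^{-2})$. The field is therefore $\rho$ times (4), up to $O(1/G)$ in $C^1$ on compact sets of $\xi$.

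On such sets $(w,Z)\to(2/3,0)$ as $G\to\infty$, so the two inequalities used in the averaging hold. Choose first $G$ and then $\alpha$ large. ∎

### D. Synchronization of the Coherent End Nodes

Introduce a parameter $g$ and choose the diode slopes by

$$\alpha(1+a)=c-\kappa,\qquad \alpha(1+b)=c_H+\kappa g. \tag{8}$$

For small $\kappa>0$ this gives $a<-1<b<0$. Put $\Delta_\kappa=\alpha(b-a)=\Delta+O(\kappa)$. A hat denotes multiplication by $\kappa/\Delta$.

For the hub and for $j\in\mathcal C$, the network equations become

$$\dot{\hat X}_j=M(c_H)\hat X_j+\kappa F_j\mathbf e,\qquad F_j=\frac{\Delta_\kappa}{\Delta}\operatorname{sat}\frac{\Delta\hat x_j}{\kappa}-(g+d_j)\hat x_j+d_j\hat u_j. \tag{9}$$

For $j\in\mathcal I$ we keep the unscaled state, which satisfies

$$\dot X_j=M(c)X_j+[\Delta\hat u_j-\Delta_\kappa\operatorname{dz}x_j]\,\mathbf e. \tag{10}$$

Write $\hat X_j=\operatorname{Re}(A_jv)+q_jv_s$ and $A_j=C_je^{i\omega t}$. Formal averaging of (9), justified in Lemma 4, gives

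$$\dot C_j=\frac{\kappa R}2\Big[\frac4\pi\frac{C_j}{|C_j|}-(g+d_j)C_j+d_j\zeta\tilde C_j\Big]. \tag{11}$$

Here $\tilde C_j=C_1$ for $j\in\mathcal C$, and $\tilde C_1=\frac\phi m\sum_{l\in\mathcal C}C_l$. This system is invariant under a common rotation of all $C_j$.

**Lemma 3.** *For given $d$ and $\phi$ and large $\alpha$, one can choose $g$ so that (11), modulo rotation, has a linearly stable equilibrium $\sigma_*$ with $|\zeta C_1|=P$. At $\sigma_*$ all $C_j$ with $j\in\mathcal C$ are equal, and their phase is close to that of $C_1$. The choice depends on $N$ and $m$ only through $d$ and $\phi$.*

*Proof.* First take $\arg R=0$ and $\zeta=P=1$, and drop the positive prefactor. The values $C_1=1$ and $C_j=r_*$ form an equilibrium if

$$r_*=\frac{1+4/\pi}{g+1},\qquad g+d=\frac4\pi+d\phi r_*.$$

The second equation has exactly one root $g>-1$. Its left side increases with $g$, while its right side decreases from $+\infty$.

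Perturbations that are equal on $\mathcal C$ split into radial and phase parts. The radial matrix is

$$\mathcal R=\begin{pmatrix}-(g+d)&d\phi\\1&-(g+1)\end{pmatrix},\qquad \mathcal R\binom1{r_*}=-\frac4\pi\binom11.$$

It has negative trace and positive determinant, so it is stable. The phase difference decays at rate $d\phi r_*+1/r_*$. Perturbations with zero sum on $\mathcal C$ have the eigenvalues $-(g+1)$ and $-1/r_*$.

The derivative of the two amplitudes with respect to $g$ is $\mathcal R^{-1}(1,r_*)^T$, whose entries are negative. The implicit function theorem, together with (2) and $P\to1$, proves the lemma. ∎

Now fix $\alpha,\beta,c,g$ and let $\kappa\to0$. We use the return map to the section on which $A_1$ is real and positive. Its coordinates are:

- $\sigma=(A_1,(A_j)_{j\in\mathcal C})\in\mathbb R^{2m+1}$;
- $q=(q_1,(q_j)_{j\in\mathcal C})\in\mathbb R^{m+1}$;
- the states $X_j$, $j\in\mathcal I$.

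We consider $(\sigma,q)$ near $(\sigma_*,0)$, and $X_j$ near the solutions of Lemma 2 with $A=\zeta A_1$ evaluated at $\sigma_*$.

**Lemma 4.** *With $D=e^{-2\pi(1+c_H)/\omega}$, the return map is $C^1$ and has the form*

$$\sigma^+=\sigma+\kappa\mathcal G(\sigma,q)+o(\kappa),\qquad q^+=Dq+O(\kappa),\qquad X_j^+=\Pi_{A_1,q_1}(X_j)+o(1). \tag{12}$$

*Here $\mathcal G$ is $C^1$, and $\kappa\mathcal G(\sigma,0)$ is $2\pi/\omega$ times the field (11) modulo rotation. The map $\Pi_{A_1,q_1}$ is $C^1$ in all its arguments, and $\Pi_{A_1,0}$ is the period map of (5) with $A=\zeta A_1$.*

*The remainder estimates are uniform in $N$. They also hold for derivatives: on a variation $\delta$, the remainder at node $j$ is bounded by its stated order times*

$$|\delta_1|+|\delta_j|+\langle|\delta|\rangle. \tag{13}$$

*There are arbitrarily small compact convex neighborhoods $B$ of $(\sigma_*,0)$, of size uniformly small in $N$ in the maximum norm, such that for small $\kappa$ the return map sends $(\sigma,q)\in B$ into the interior of $B$. On any orbit that remains in this region, the nodes of $\mathcal C$ synchronize exponentially.*

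*Proof.* **Expansion.** Apply variation of constants to (9). Since $F_j$ is bounded, $\hat X_j$ and its time derivative differ by $O(\kappa)$ from those of the linear solution $e^{tM(c_H)}\hat X_j(0)$. The phases are close to that of the hub and $q$ is small. Hence the first component of this linear solution has exactly two zeros $t_1,t_2$ in one period, both simple and interior.

The derivative of the first term of $F_j$ with respect to $\hat x_j$ is

$$(\Delta_\kappa/\kappa)\,\mathbf 1\{|\hat x_j|<\kappa/\Delta\}.$$

As a measure in time, it has bounded mass and converges to point masses $2/|\dot{\hat x}_j(t_i)|$ at $t_1,t_2$. These point masses are the derivative of $\operatorname{sign}\hat x_j$.

Gronwall's inequality, applied to each node with its input given, shows that the variations also differ from the linear ones by $O(\kappa)$. Thus the integral in the variation of constants formula converges, together with its first derivative. Its limit is obtained by replacing $\operatorname{sat}$ with $\operatorname{sign}$ and the solutions with the linear solutions. The nodes of $\mathcal I$ enter only $F_1$, through a term that is $O(\kappa)$ with its derivative.

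For $q=0$, the limiting integral gives (11), because the mean of $e^{-i\omega t}\operatorname{sign}\operatorname{Re}(Ce^{i\omega t})$ is $2C/(\pi|C|)$. The return time is $2\pi/\omega+O(\kappa)$ in $C^1$, and its correction removes the rotation of the hub. This proves the first two formulas in (12).

In (10), the input converges together with its derivatives in time and in the initial state. The limiting solutions are regular, which gives the third formula.

Each end node depends only on itself and the hub. The hub depends only on itself and an average of fixed weight $d$. The nodewise estimates therefore give (13), with constants independent of $N$.

**Trapping.** Split a variation of $\sigma$ into its hub-and-mean part and the deviations $\delta A_j-\frac1m\sum_{l\in\mathcal C}\delta A_l$. The linearization of $\mathcal G(\cdot,0)$ at $\sigma_*$ acts on these by stable matrices of sizes 3 and 2. Choose a quadratic Lyapunov norm for each matrix. Let $|\cdot|_*$ be the norm of the first part plus the largest norm of a deviation.

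This norm is invariant under permutations of $\mathcal C$, and it is equivalent to the maximum norm uniformly in $N$. Near $(\sigma_*,0)$,

$$|I+\kappa\,\partial_\sigma\mathcal G|_*\le1-c_1\kappa$$

for some $c_1>0$ and all small $\kappa$. For a small fixed $\epsilon_B$, put

$$B=\{|\sigma-\sigma_*|_*\le\epsilon_B,\ |q|_\infty\le\sqrt\kappa\}.$$

By (12), $|\sigma^+-\sigma_*|_*\le(1-c_1\kappa)\epsilon_B+o(\kappa)$ and $|q^+|_\infty\le D\sqrt\kappa+O(\kappa)$. So $B$ is mapped into its interior.

**Synchronization.** Hold the initial states of $\mathcal I$ fixed. By (12), the map $(\sigma,q)\mapsto(\sigma^+,q^+)$ contracts the norm $|\delta\sigma|_*+\sqrt\kappa|\delta q|_\infty$ by the factor $1-c_1\kappa/2$.

Compare a solution with the one obtained by exchanging two nodes of $\mathcal C$. The two solutions have the same hub signal, the same return times and the same states on $\mathcal I$. Their distance therefore contracts by this factor at each return. This is exponential synchronization of the exchanged nodes. ∎

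### E. Desynchronization of the Remaining End Nodes

The nodes of $\mathcal I$ act back on the hub, so they are not independent chaotic systems. The next lemma allows for this feedback.

**Lemma 5.** *Given $\theta\in(0,1)$ and $K_0>0$, there are $\eta,\varepsilon_0>0$, an integer $L$ and a compact neighborhood $U\subset V$ of $\Lambda$ with the following property.*

*Let $B\subset\mathbb R^{n_1}\times\mathbb R^{n_2}$ be compact and convex with nonempty interior, where $n_1\le K_0n$. Let $\Phi:B\times V^n\to\operatorname{int}B\times\mathbb R^{3n}$ be a $C^1$ map. Denote its points by $(b,\xi^1,\dots,\xi^n)$ and its last $n$ components by $\Phi_j$. Assume that, in the Euclidean operator norm,*

$$|\Phi_j-T(\xi^j)|\le\eta,\qquad \big\|D\Phi-\operatorname{diag}\big(I,0,DT(\xi^1),\dots,DT(\xi^n)\big)\big\|\le\eta. \tag{14}$$

*Then:*

*(a) $\Phi$ maps $B\times U^n$ into its interior.*

*(b) Along every orbit there, some $(n_1+2n)$-dimensional volume element grows at rate at least $n/2$ per step.*

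*(c) For almost every point of $B\times U^n$ and every family $\mathcal M$ of disjoint pairs,*

$$\limsup_{K\to\infty}\frac1K\sum_{l<K}\#\{\{i,j\}\in\mathcal M:\ |\xi^i(lL)-\xi^j(lL)|\le\varepsilon_0\}\le\theta n.$$

*Proof.* **One step.** Given reference points $\bar\xi^1,\dots,\bar\xi^n\in\Lambda$, call the convex set

$$B\times\prod_j\{|\xi^j-\bar\xi^j|\le2\varepsilon_1\}$$

a box. For small $\varepsilon_1$ it lies in $B\times V^n$. Suppose some point of one box is mapped into another. The new reference points are then within $O(\varepsilon_1+\eta)$ of the points $T\bar\xi^j$.

At each reference point use linear coordinates that identify $E^c$ and $E^s$ isometrically with $\mathbb R^2$ and $\mathbb R$. Group the coordinates of $\mathbb R^{n_1}$ and of the planes $E^c$ into $v_F$, and the others into $v_E$.

By Lemma 1 and continuity of the splitting, $D\Phi$ on the first box is within $\varepsilon_2$ of one matrix $\operatorname{diag}(L_F,L_E)$ with

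$$\|L_F^{-1}\|\le1/\Gamma,\qquad \|L_E\|\le\Gamma/4,\qquad |\det L_F|=\prod_jJ(\bar\xi^j).$$

Here $\varepsilon_2\to0$ as $\varepsilon_1,\eta\to0$. This is uniform in $n$, because all errors other than that in (14) are block diagonal. The same estimate holds for averages of $D\Phi$ along segments in the box.

For small $\varepsilon_2$, all these matrices map nonzero vectors of the cone $|v_E|\le|v_F|$ to nonzero vectors of that cone. On any $(n_1+2n)$-dimensional subspace in the cone, the induced map of $v_F$ differs from $L_F$ by at most $2\varepsilon_2$. The absolute value of its determinant is therefore at least

$$(1-2\varepsilon_2/\Gamma)^{(K_0+2)n}\prod_jJ(\bar\xi^j)\ \ge\ e^{-\theta n/4}\prod_jJ(\bar\xi^j). \tag{15}$$

Fix $\varepsilon_1$, and an upper bound for $\eta$, so that these statements hold.

**Labels.** Put $J_L(\bar\xi)=\prod_{t<L}J(T^t\bar\xi)$, so that $J_L\ge e^L$. Let $\mathcal L\subset\Lambda$ be a maximal $(L,\varepsilon_1)$-separated set for $T$, and call its points labels. By the pressure bound, we can fix $L$ so large that

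$$\sum_{\bar\xi\in\mathcal L}J_L(\bar\xi)^{-1}\le e^{\theta L/4},\qquad 2\le e^{\theta L/4}. \tag{16}$$

Since $\Lambda$ is asymptotically stable, it has arbitrarily small compact neighborhoods $U$ with $TU\subset\operatorname{int}U$. Choose $U$, and then $\varepsilon_0$ and $\eta$, sufficiently small. Then (a) holds.

Moreover, during each block of $L$ steps, each node stays within $\varepsilon_1$ of a true orbit in $\Lambda$. It therefore stays within $2\varepsilon_1$ of the orbit of some label. Two nodes that begin a block within $\varepsilon_0$ of each other can be given the same label. Thus every orbit passes through a sequence of boxes, and (15) proves (b).

**Volume of a cylinder.** Prescribe a label $\bar\xi^{j,l}$ for each node $j$ and each of $K$ blocks $l$. The cylinder of these labels is the set of points whose orbits pass through the corresponding boxes. Slice it by affine planes on which the initial $v_E$ is constant.

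The difference of two points in one slice remains a nonzero vector of the cone at every step. So the map from the slice to the $v_F$-coordinates in the last box is injective. Its image is bounded independently of $K$, and its Jacobian is bounded below by the product of the factors (15). The change of variables formula and Fubini's theorem give

$$\operatorname{Leb}(\text{cylinder})\le C\,e^{\theta nKL/4}\prod_{l<K}\prod_{j\le n}J_L(\bar\xi^{j,l})^{-1}, \tag{17}$$

where $C$ depends neither on $K$ nor on the labels.

**Counting.** Fix $\mathcal M$. Let $\mathcal B_K$ be the set of points for which the sum in (c) over $K$ blocks is at least $\theta nK$. There are at most $2^{nK}$ patterns specifying which pairs are close at the start of which blocks.

Fix a pattern, and give the second node of each close pair the label of the first. In the sum of (17) over labels, each such second node contributes a factor at most $e^{-L}$. By (16), every other node contributes at most $e^{\theta L/4}$ per block. Hence

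$$\operatorname{Leb}(\mathcal B_K)\le C\,2^{nK}e^{\theta nKL/2}e^{-\theta nKL}\le Ce^{-\theta nKL/4}.$$

The Borel–Cantelli lemma proves (c), since there are finitely many families $\mathcal M$. ∎

### F. Proof of Theorem 1

Apply Lemma 5 with $\theta/4$ in place of $\theta$, and with $K_0>3\phi_0/(1-\phi_0)$. This fixes $\eta,\varepsilon_0,L$ and $U$. Next apply Lemma 2 with $\eta/5$. Take $\alpha$ so large that Lemma 3 applies at $\phi_0$ and $D^Q<\eta/5$. The latter is possible because $2\pi Q/\omega\to\tau/\rho$ and $c_H\to\infty$.

Let $\Phi$ be the $Q$th iterate of the return map. Use the coordinates $\xi$ of Lemma 2 for each node of $\mathcal I$, and take $B$ from Lemma 4. Then $n_1=2m+1\le K_0n$ for $\phi$ near $\phi_0$.

We verify (14). By (12), for small $\epsilon_B$ and $\kappa$, each $\Phi_j$ and its derivative in $\xi^j$ are within $2\eta/5$ of $T$ and $DT$. The derivative of the $(\sigma,q)$ component tends to $\operatorname{diag}(I,D^QI)$ as $\kappa\to0$.

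The only other derivatives that need not vanish are those of $\Phi_j$ with respect to the hub coordinates $(A_1,q_1)$. They are bounded by a constant $K_1$ independent of $\kappa$ and $N$. Multiply the hub coordinates by $K_2\sqrt n$, where $K_2$ is a constant larger than $5K_1/\eta$. The block formed by these derivatives then has norm less than $\eta/5$.

By (13) and the Cauchy–Schwarz inequality, the remainders tend to zero in the resulting Euclidean operator norm, uniformly in $N$. Thus (14) holds for all small $\kappa$.

All estimates remain uniform when $(\alpha,\beta,c,g,\phi)$ varies in a sufficiently small neighborhood of the chosen point. For $\kappa>0$, (8) defines a local diffeomorphism

$$(\alpha,\beta,c,g,\kappa)\mapsto(\alpha,\beta,a,b,k).$$

The admissible parameters therefore contain a nonempty open set.

By Lemma 5(a), the flow orbits through $\bigcap_{t\ge0}\Phi^t(B\times U^n)$ form an asymptotically stable compact set. Let $W$ be the union of the positive-time orbits of the interior of $B\times U^n$. It is a bounded, open, forward invariant neighborhood of that set.

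Synchronization on $\mathcal C$ follows from Lemma 4. The states on $\mathcal C$ have norm at least a constant times $1/\kappa$, while those on $\mathcal I$ stay bounded as $\kappa\to0$. This proves property 1.

One step of $\Phi$ takes a time between $\tau/(2\rho)$ and $2\tau/\rho$. Lemma 5(b) thus gives property 2 with $h=\rho/(4\tau)$.

Two end nodes receive the same input, so their difference solves a homogeneous linear equation with coefficients bounded independently of $N$. Hence there is $\varepsilon>0$ with the following property: if $|X_i-X_j|<\varepsilon$ at some time in a block of $L$ steps, then $|\xi^i-\xi^j|\le\varepsilon_0$ at the start of that block. Block durations differ by a factor of at most 4, so Lemma 5(c) gives (3). The flow is Lipschitz, so a null set in the section generates a null set in $W$. This proves property 3. ∎

### G. Diffusive and Conjugate Coupling

Fix $N\ge5$ and any division, and take $d=N-1$. Apply Theorem 1 with $\theta=\theta'/n$, where $\theta'\in(0,1)$ is arbitrary, and let $\mathcal M$ be a single pair.

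For almost every initial state in $W$, any two nodes of $\mathcal I$ are then at least $\varepsilon$ apart for an asymptotic fraction of time of at least $1-\theta'$. In particular, no two of them synchronize. Permuting the end nodes gives at least $\binom{N-1}{m}$ coexisting chimera attractors.

### H. Mean-Field Coupling

The conclusions of Subsection G hold here too, with $d=1$. In addition, the hub weight does not depend on $N$. One circuit and one value of $k$ therefore give chimera attractors for all sufficiently large $N$, with coherent fraction near any prescribed $\phi_0$.

Average (3) over all families of $\lfloor n/2\rfloor$ disjoint pairs. For almost every initial state in $W$, the time-averaged proportion of pairs in $\mathcal I$ that lie within $\varepsilon$ is at most $3\theta$. Neither $\varepsilon$ nor $\theta$ depends on $N$. By property 2, the volume expansion rate grows at least in proportion to $N$.

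## V. Conclusion

Stable chimera states exist in stars of identical three-segment Chua's circuits, for each of the three couplings of [6] and every division into two groups of at least two end nodes. They persist under changes of all five parameters. The coherent group synchronizes exponentially, and the other nodes remain chaotic and mutually desynchronized for almost every initial state in an open set.

The construction uses large $\alpha$, a ratio $\beta/\alpha$ near $4/3$, and small $k$. It gives no numerical size for the parameter set or the basin, and the distance $\varepsilon$ is small in circuit units. Whether stable chimera states also occur at the usual double-scroll parameter values remains open.
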